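\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\inte}{int}
\setlist[enumerate]{label=\textup{(\arabic*)}}

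\title{Integration in Expansions of $p$-adic Fields\\ with Presburger Value Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an arbitrary expansion of a $p$-adic field has rational Poincar\'e series if and only if every definable subset of its value group is a Presburger set. The same condition is equivalent to the stability of constructible functions under integration, for integrands that are continuous almost everywhere. No minimality assumption is made on the field sort. For $P$-minimal structures the result applies to all constructible integrands and proves the interpolation conjecture of Cubides Kovacsics and Leenknegt. It also shows that strongly dependent expansions have rational Poincar\'e series, which answers a question of Okura.
\end{abstract}

\section{Introduction}

The main result of this paper identifies the expansions of a $p$-adic field in which Denef's theory of integration works. They are the expansions in which every definable set of natural numbers is ultimately periodic. Cubides Kovacsics and Leenknegt \cite{CKL} proved that constructible functions are stable under integration in $P$-minimal structures, provided that the integrand is integrable for all values of the parameters. We replace $P$-minimality by a necessary and sufficient condition, and we remove the proviso.

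The proof rests on a second result, a decomposition of definable open sets into pieces of known measure, indexed by the value group. We first describe the background and the method informally. Precise statements follow in Section \ref{sec:overview}.

\medskip
Let $K$ be a finite extension of $\Q_p$, with valuation ring $\cO$, uniformizer $\pi$ and residue field of size $q$. The Poincar\'e series of a set $X\subseteq\cO^n$ is
\[P_X(T):=\sum_{m\geq0}N_m(X)\,T^m,\]
where $N_m(X)$ is the size of the image of $X$ in $(\cO/\pi^m\cO)^n$. Following Igusa's work on polynomial congruences, Denef \cite{D84} proved that $P_X$ is rational for semi-algebraic $X$. Denef and van den Dries \cite{DvdD} did the same for subanalytic $X$. The link with integration is the identity
\[N_m(X)=q^{nm}\mu(X+\pi^m\cO^n),\]
where $\mu$ is the Haar measure. It leads to the algebra of \emph{constructible} functions, generated by definable $\Z$-valued functions $\alpha$ and their exponentials $q^\alpha$. Parametric integrals of such functions were studied by Denef \cite{D85} and Cluckers \cite{C04}. In the semi-algebraic and subanalytic languages, Cluckers, Gordon and Halupczok \cite{CGH} proved three statements about them: the integral is constructible where it exists, it exists exactly on the zero set of a constructible function, and the integrand can be interpolated by one that is always integrable.

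The theorem of \cite{CKL} extends the first statement to the $P$-minimal structures of Haskell and Macpherson \cite{HM}, under the proviso above. Interpolation is left there as a conjecture. Chambille, Cubides Kovacsics and Leenknegt \cite{CCL} later allowed additive characters in the integrand, again under $P$-minimality and integrability hypotheses. Another axiomatic framework is Hensel minimality \cite{CHR}, in which Stout and Vermeulen \cite{SV} have developed motivic integration. Both frameworks assume that a definable subset of the field is controlled by finitely many centers, and they assume this in every model of the theory.

Some hypothesis is needed. Okura \cite{O} recently gave a distal, hence NIP, expansion of $\Q_p$ with an irrational Poincar\'e series, and asked whether a strongly dependent example is impossible \cite[Question 4.29]{O}. That expansion defines a sparse subset of the value group. We show that a non-Presburger subset of the value group is the only possible obstruction.

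\medskip
Our hypothesis allows infinite discrete definable sets, so cell decomposition is not available. We describe a point $x$ by the way a definable set looks from $x$ at each scale. This description is a word indexed by $\Z$, and the hypothesis lets us code it by a tuple of integers. The code locates $x$ well enough to compute measures, provided that the boundary of the set is uniformly porous. Most of the work goes into proving this porosity. If it failed, two successive limits of rescalings would produce a countable closed set meeting every ball of a fixed radius. Approximation by quotients of elements of that set would then yield a non-Presburger function.

Several ideas come from elsewhere. The reduction of an integral to a sum over the value group follows \cite{CKL}, and the choice of least codes follows \cite{C03,CKL}. Limits of rescalings are Furstenberg's microsets \cite{F}. The principle that a small set with a dense set of quotients destroys tameness is familiar from work of Hieronymi \cite{H} and Hieronymi--Miller \cite{HiM} on the real field, where the order plays a central role.

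Section \ref{sec:decomp} contains the proofs of porosity and of the decomposition theorem. Integration and rationality are deduced in Section \ref{sec:integration}. We need to know that our hypothesis, which concerns one set at a time, holds uniformly in families. This is a statement about Presburger arithmetic alone, and we prove it in an appendix.

\section{Overview of main results}\label{sec:overview}

Throughout, $K,\cO,\pi,q$ are as above, and $\ord:K^\times\to\Z$ is the valuation, with $\ord0=\infty$. We let $\cM$ be \emph{any} first-order expansion of the two-sorted structure consisting of the field $K$, the ordered group $\Z$ and the map $\ord$. Further sorts are allowed. Definable means definable in $\cM$ with parameters, and $S$ always denotes a definable set. Fibers of sets and functions are written $X_s$ and $f_s$. A subset of $\Z^k$ is \emph{Presburger} if it is definable in $(\Z,+,<)$. We use the completed Haar measure $\mu$ on $K^n$, with $\mu(\cO^n)=1$, and the counting measure on $\Z^m$.

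\begin{defn}
The structure $\cM$ has \emph{Presburger value group} if every definable subset of $\Z$ is Presburger. It is \emph{noiseless} if every definable subset of $K$ has non-empty interior or is nowhere dense.
\end{defn}

The second term is borrowed from the study of expansions of the real field. Neither condition refers to elementary extensions of $\cM$. A $P$-minimal structure satisfies both, since its definable subsets of $K$ are semi-algebraic (see \cite[Theorem 6]{C03} for the value group). The expansion of $\Q_p$ by the set $p^\Z$ has Presburger value group by the quantifier elimination of Ax and Kochen \cite{AK}, and it is neither $P$-minimal nor Hensel minimal.

The following result takes the place of cell decomposition.

\begin{theorem}[Decomposition]\label{thm:decomp}
Suppose that $\cM$ has Presburger value group, and let $(U_s)_{s\in S}$ be a definable family of open subsets of $K^n$. There are $l\in\N$, a definable family $(U_{s,\gamma})_{s\in S,\gamma\in\Z^l}$ of compact open sets, possibly empty, and definable functions $\nu:S\times\Z^l\to\N$ and $\beta:S\times\Z^l\to\Z$ such that:
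\begin{enumerate}
\item $U_s$ is the disjoint union of the sets $U_{s,\gamma}$;
\item $\mu(U_{s,\gamma})=\nu(s,\gamma)\,q^{-\beta(s,\gamma)}$, and $\nu$ has finite image;
\item if $U_s=U_{s'}$, then $U_{s,\gamma}=U_{s',\gamma}$ for all $\gamma$.
\end{enumerate}
Moreover, every nowhere dense definable subset of $K^n$ has measure zero.
\end{theorem}

\begin{defn}
For a definable set $X$, let $\cC(X)$ be the $\Q$-algebra generated by the functions $\alpha$ and $q^\alpha$, where $\alpha:X\to\Z$ is definable. Its elements are the \emph{constructible functions} on $X$.
\end{defn}

This is the class used in \cite{CGH,CKL}. The coefficient ring there is generated by $q^{-1}$ and the numbers $(1-q^{-i})^{-1}$, and it equals $\Q$ because every prime divides $q$ or some $q^i-1$. Extension by zero preserves constructibility, so it suffices to consider functions on $S\times Y$ with $Y=K^n\times\Z^m$. For such a function $f$, put
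\begin{align*}
\Int(f,S)&:=\{s\in S\mid f_s\text{ is measurable and integrable}\},\\
\Reg(f,S)&:=\{s\in S\mid f_s\text{ is continuous at almost every point}\}.
\end{align*}

\begin{theorem}[Integration]\label{thm:int}
Suppose that $\cM$ has Presburger value group, and let $f\in\cC(S\times Y)$. There are $g,h\in\cC(S)$ and $\tilde f\in\cC(S\times Y)$ with the following properties.
\begin{enumerate}
\item For every $s\in S$, the function $\tilde f_s$ is integrable, with integral $g(s)$.
\item Let $s\in\Reg(f,S)$. Then $s\in\Int(f,S)$ if and only if $h(s)=0$. In that case $\tilde f_s=f_s$ almost everywhere, and hence
\[g(s)=\int_Yf(s,y)\,|dy|.\]
\item If $\cM$ is noiseless, then $\Reg(f,S)=S$, and $\tilde f_s=f_s$ everywhere for each $s\in\Int(f,S)$.
\end{enumerate}
\end{theorem}

For $P$-minimal $\cM$, this proves \cite[Conjecture 1]{CKL} and gives \cite[Theorem 4.1]{CKL} without the hypothesis $\Int(f,S)=S$. The next theorem shows that the assumption on the value group cannot be weakened.

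\begin{theorem}[Characterization]\label{thm:char}
For an arbitrary expansion $\cM$, the following are equivalent.
\begin{enumerate}
\item $\cM$ has Presburger value group.
\item Whenever $f\in\cC(S\times Y)$ satisfies $\Reg(f,S)=\Int(f,S)=S$, the function $s\mapsto\int_Yf(s,y)|dy|$ is constructible.
\item Every compact definable subset of $K$ has rational measure.
\item The series $P_X(T)$ is rational for every $n$ and every definable $X\subseteq\cO^n$.
\end{enumerate}
\end{theorem}

The set $X$ in (4) need not be measurable. The form of the denominator is given in Corollary \ref{cor:rat}, and the answer to Okura's question in Corollary \ref{cor:strong}.

\section{Porosity and decomposition}\label{sec:decomp}

In this section $\cM$ has Presburger value group. We use the following two statements, which are proved in the appendix.

\begin{prop}\label{prop:unif}
For every definable family $(A_s)_{s\in S}$ of subsets of $\Z$ there are $D,N\geq1$ such that $|A_s\mathbin{\triangle}(A_s+D)|\leq N$ for all $s$.
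\end{prop}

\begin{cor}\label{cor:code}
Let $\varphi:S\times\Z^k\to\Z^j$ be definable. There are a definable map $\theta:S\to\Z^l$ and a Presburger function $\varphi_0:\Z^l\times\Z^k\to\Z^j$ such that $\varphi(s,\gamma)=\varphi_0(\theta(s),\gamma)$, and such that $\theta(s)=\theta(s')$ if and only if $\varphi_s=\varphi_{s'}$.
\end{cor}

We call $\theta(s)$ the \emph{code} of $\varphi_s$. We write $\lhd$ for the order on $\Z^l$ that compares first the maximum norm and then the coordinates lexicographically. It is Presburger and has order type $\omega$.

We begin with a reduction. Let $F$ be minimal among the definable subfields of $K$ that contain $\Q_p$. We may view $\cM$ as an expansion of the valued field $F$, and it still has Presburger value group. A basis of $\cO$ over $\cO_F$ gives a definable homeomorphism $F^{dn}\to K^n$ that preserves measure, where $d=[K:F]$. If $q=q_F^a$, then
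\[\nu q_F^{-\beta}=\bigl(\nu q_F^{\,a\lceil\beta/a\rceil-\beta}\bigr)\,q^{-\lceil\beta/a\rceil}.\]
Thus Theorem \ref{thm:decomp} for $F$ implies Theorem \ref{thm:decomp} for $K$. \emph{For the rest of this section we therefore assume that no proper subfield of $K$ containing $\Q_p$ is definable.} This assumption enters only through the next lemma.

\begin{lem}\label{lem:period}
For every definable family $(U_s)$ of closed subsets of $K$ there is $\kappa\in\N$ such that, for all $s$ and all $t\in K$, if $U_s+t=U_s$ then $U_s+t\pi^\kappa\cO=U_s$.
\end{lem}

\begin{proof}
The group $H_s:=\{t\mid U_s+t=U_s\}$ is closed, so it is a $\Z_p$-module. Hence
\[R:=\{a\in\cO\mid aH_s\subseteq H_s\text{ for all }s\}\]
is a definable ring containing $\Z_p$. Its fraction field is definable and equals $\Q_pR$, so $\Q_pR=K$. Thus $R$ contains a $\Z_p$-lattice of $K$, and therefore some $\pi^\kappa\cO$.
\end{proof}

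Write $B_n(x):=x+\pi^n\cO$ for the ball of \emph{radius} $n\in\Z$ around $x$, so that smaller balls have larger radius. Its \emph{parent} is $B_{n-1}(x)$, and its \emph{children} are its $q$ subballs of radius $n+1$. The set $\BB$ of all balls is countable, and we treat it as an imaginary sort. The balls of radius $0$ form the group $G:=K/\cO$, which is the union of the finite subgroups $G_n:=\pi^{-n}\cO/\cO$ for $n\geq0$.

We will take limits of definable sets of balls. These need not be definable, so we work with a larger class.

\begin{defn}
Let $\Omega$ be a finite product of copies of $\BB$ and $\Z$. A collection $\mathfrak R$ of subsets of $\Omega$ is \emph{uniform} if there is a definable family $(R_s)$ such that, for every $R\in\mathfrak R$ and every finite $\Phi\subseteq\Omega$, some $s$ satisfies $R\cap\Phi=R_s\cap\Phi$. A set $R$ is \emph{externally definable} if $\{R\}$ is uniform.
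\end{defn}

We apply these terms to functions through their graphs, identifying finite sets of values with subsets of $\Z$. Limits of subsets of $\Omega$ are pointwise limits of characteristic functions. Since $\Omega$ is countable, every sequence of subsets has a convergent subsequence.

\begin{lem}\label{lem:ext}\leavevmode
\begin{enumerate}
\item Fix a first-order formula in relation symbols $R_1,\dots,R_k$, all of whose variables range over $\BB$ or $\Z$. If each $R_i$ runs through a uniform collection, then the sets defined by the formula form a uniform collection.
\item The fibers of the members of a uniform collection form a uniform collection. So do their limits, and their images under the affine bijections of $K$ acting on $\BB$.
\item Proposition \ref{prop:unif} holds for uniform collections of subsets of $\Z$. Every externally definable subset of $\Z^k$ is Presburger.
\end{enumerate}
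\end{lem}

\begin{proof}
Part (2) is immediate from the definition. In (1), only projections need an argument. Each of $\Z$ and $\BB$ is the union of an increasing definable family $(\Omega'_j)_{j\in\N}$ of finite sets. For $\BB$, take the subballs of $\pi^{-j}\cO$ of radius at most $j$. Let $R\subseteq\Omega\times\Omega'$ belong to a uniform collection with approximating family $(R_s)$, where $\Omega'$ is $\Z$ or $\BB$. Let $\Pi$ be the projection to $\Omega$. Given a finite $\Phi\subseteq\Omega$, choose $j$ such that each element of $\Pi(R)\cap\Phi$ has a witness in $\Omega'_j$. Then choose $s$ such that $R_s$ agrees with $R$ on $\Phi\times\Omega'_j$. On $\Phi$, the set $\Pi(R)$ agrees with $\Pi(R_s\cap(\Omega\times\Omega'_j))$, and the latter sets form a definable family indexed by $(s,j)$.

The bound in Proposition \ref{prop:unif} can be checked on finite subsets of $\Z$, so it passes to uniform collections. In particular, externally definable subsets of $\Z$ are Presburger. If $R\subseteq\Z^k$ is externally definable, then by (1) every subset of $\Z$ definable in $(\Z,+,<,R)$ is Presburger. By the Michaux--Villemaire theorem (Theorem \ref{thm:MV}), so is $R$.
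\end{proof}

\begin{defn}
A \emph{tree} is a set $\cT\subseteq\BB$ that contains the parent of each of its members. For a ball $B$, put
\[h_\cT(B):=\min\{\rad B'\mid B'\subseteq B,\ B'\notin\cT\},\qquad\delta_\cT(B):=h_\cT(B)-\rad B,\]
with $\min\emptyset=\infty$. The tree is \emph{thin} if $\delta_\cT$ is finite everywhere. For $r\geq1$, the \emph{$r$-view} from a ball $B$ of radius $n$ is
\[\sigma^r_\cT(B):=\{u\in G_r\mid B+\pi^nu\in\cT\}.\]
\end{defn}

Thus every subball of $B$ of radius less than $h_\cT(B)$ lies in $\cT$. For fixed $u\in G_r$, the map $B\mapsto B+\pi^{\rad B}u$ is definable, because the angular component maps modulo $\pi^r$ are definable \cite[Lemma 1.3]{CL}. Hence, for fixed $r$, the function $\sigma^r_\cT$ is first-order definable from $\cT$ and definable relations on $\BB$.

The first observation is that views separate points wherever $\delta_\cT$ is bounded.

\begin{lem}\label{lem:view}
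Let $\mathfrak T$ be a uniform collection of trees and let $C\geq1$. There is $r\geq1$ with the following property. Let $\cT\in\mathfrak T$, let $x\neq y$ in $K$, and put $j:=\ord(x-y)$. If $\delta_\cT\leq C$ on the subballs of $B_j(x)$, and $B_{j+r}(x)\in\cT$, then
\[\sigma^r_\cT(B_{j+r}(x))\neq\sigma^r_\cT(B_{j+r}(y)).\]
\end{lem}

\begin{proof}
Let $U(\cT,B,n)$ be the union of the subballs of $B$ of radius $n$ that lie in $\cT$. It depends on only finitely many balls. So all these sets, for varying $\cT\in\mathfrak T$, $B$ and $n$, belong to one definable family of compact open sets. Take $\kappa$ from Lemma \ref{lem:period} for this family, and put $r:=\kappa+C$.

Suppose that the two views are equal, and let $U:=U(\cT,B_j(x),j+r)$. Then $U-x=U-y$, so $U$ is invariant under translation by $x-y$, and hence by $\pi^{j+\kappa}\cO$. Since $x\in U$, we get $B_{j+\kappa}(x)\subseteq U$. Therefore $\delta_\cT(B_{j+\kappa}(x))>r-\kappa=C$, a contradiction.
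\end{proof}

The second observation concerns the opposite case. If $\delta_\cT$ is unbounded, then on some large region the tree is full down to a certain radius and has bounded $\delta_\cT$ from that radius on.

\begin{lem}\label{lem:window}
Let $(\cT_i)_{i\in\N}$ be a uniform sequence of thin trees, and write $h_i,\delta_i$ for the associated functions. Suppose that $\sup\delta_i\to\infty$ in $\N\cup\{\infty\}$. After passing to a subsequence, there are $C\geq1$ and balls $B_i$ such that $\delta_i(B_i)\to\infty$ and
\[\delta_i(B)<C\quad\text{for every ball }B\subseteq B_i\text{ with }\rad B\geq h_i(B_i).\]
\end{lem}

\begin{proof}
Put $\varepsilon_i(B):=1$ if $h_i$ takes the same value at $B$ and at its parent, and $\varepsilon_i(B):=0$ otherwise. The sets $\{n\mid\varepsilon_i(B_n(x))=1\}$, for $i\in\N$ and $x\in K$, form a uniform collection. Take $D,N$ for it from Lemma \ref{lem:ext}(3). Call $B_n(x)$ a \emph{break} of $\cT_i$ if $\varepsilon_i(B_n(x))\neq\varepsilon_i(B_{n-D}(x))$. Let $b_i(B)\leq N$ be the number of breaks that contain $B$, possibly including $B$ itself, and put
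\[d_i(k):=\sup\{\delta_i(B)\mid b_i(B)\geq k\},\qquad\sup\emptyset:=0.\]
Then $d_i(0)\to\infty$ and $d_i(N+1)=0$. Let $k$ be maximal with $\limsup_id_i(k)=\infty$. After passing to a subsequence, there are $C\geq1$ and balls $B_i$ with
\[d_i(k+1)<C,\qquad b_i(B_i)\geq k,\qquad C+D\leq\delta_i(B_i)\to\infty.\]
In particular $b_i(B_i)=k$.

Fix $i$, and call a ball $B\subseteq B_i$ \emph{good} if $b_i(B)=k$. Every $B\subseteq B_i$ with $\delta_i(B)\geq C$ is good. Every ball between a good ball and $B_i$ is good. No good ball other than $B_i$ is a break.

Let $1\leq a\leq D$. The subballs of $B_i$ of radius $\rad B_i+a$ have $\delta_i\geq C$, so they are good. They all lie in the same ball of radius $\rad B_i+a-D$, so $\varepsilon_i$ takes a single value on them. One of them contains a ball of radius $h_i(B_i)$ outside $\cT_i$, so this value is $1$. By induction on the radius, in steps of $D$, we get $\varepsilon_i(B)=1$ for all good $B\neq B_i$. Hence $h_i$ is constant on good balls.

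Consequently, if $B\subseteq B_i$ and $\delta_i(B)\geq C$, then $\rad B<h_i(B)=h_i(B_i)$.
\end{proof}

We now rule out the limits that these regions could produce.

\begin{lem}\label{lem:net}
There is no externally definable tree $\cT$ such that, for some $C\geq1$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item every ball of negative radius lies in $\cT$;
\item every ball in $\cT$ has a child in $\cT$;
\item $\delta_\cT(B)\leq C$ whenever $\rad B\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\cT$ is such a tree. Let $E$ be the closed set of all $x\in K$ such that $B_n(x)\in\cT$ for every $n$. By (b) and completeness, $\cT$ is the set of balls that meet $E$.

Take $r$ from Lemma \ref{lem:view}. For each $x\in E$, the word $n\mapsto\sigma^r_\cT(B_n(x))$ is externally definable, hence Presburger. There are only countably many such words. By (c) and Lemma \ref{lem:view}, distinct points of $E$ in the same coset of $\cO$ have distinct words. So $E$ is countable.

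By (a), the set $E$ meets every ball of radius $-1$. In particular it contains elements of each valuation $\leq-2$. For $j\geq2$, the set
\[A_j:=\{x/y\mid x,y\in E,\ \ord x\geq-j,\ -j\leq\ord y\leq0\}\]
is non-empty, compact and countable. The union $A:=\bigcup_jA_j$ is dense in $K$. Indeed, given $z\in K$, choose $y\in E$ of very negative valuation, and then $x\in E$ with $\ord(x-zy)\geq-1$. This gives $\ord(x/y-z)\geq-1-\ord y$.

By compactness, a ball $B$ meets $A_j$ if and only if, for every $n$, there are $B',B''\in\cT$ of radius $n$ such that
\[(\exists x\in B')(\exists y\in B'')\,[\ord x\geq-j\ \wedge\ -j\leq\ord y\leq0\ \wedge\ x/y\in B].\]
The displayed condition is a definable relation in $(B,B',B'',j)$. Hence the relation $B\cap A_j\neq\emptyset$ is externally definable. It follows that for each $z\notin A$ the function
\[j\mapsto\max\{n\mid B_n(z)\cap A_j\neq\emptyset\}\qquad(j\geq2)\]
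is externally definable. It is thus Presburger, and grows at most linearly. So $z$ lies in one of the sets
\[Z_m:=\{z\in K\mid\ord(z-a)\leq mj\text{ for all }j\geq2\text{ and all }a\in A_j\},\qquad m\in\N.\]
Each $Z_m$ is closed and disjoint from the dense set $A$, so it is nowhere dense. As $A$ is countable, the equality $K=A\cup\bigcup_mZ_m$ contradicts the Baire category theorem.
\end{proof}

\begin{lem}\label{lem:colour}
Let $\chi$ be an externally definable function from $G$ to a finite set. For every $k\in\N$, the function $\chi$ is constant on some coset of $G_k$.
\end{lem}

\begin{proof}
Suppose that $\chi$ is non-constant on every coset of $G_k$. The closure of the set of translates of $\chi$ is compact. Its members are externally definable and non-constant on every coset of $G_k$. We may therefore assume that $\chi$ belongs to a minimal non-empty closed $G$-invariant set $\Xi$ of functions. Consider the sets of return times
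\[R_n:=\{g\in G\mid\chi(g+u)=\chi(u)\text{ for all }u\in G_n\}.\]
By minimality and compactness, finitely many translates of the open set $\{\chi'\in\Xi\mid\chi'=\chi\text{ on }G_n\}$ cover $\Xi$. Hence
\begin{equation}\label{eq:synd}
\text{for each $n$ there is $\rho$ such that $R_n$ meets every coset of $G_\rho$.}
\end{equation}

The sets $R_n$ decrease, and their intersection is the stabilizer $H$ of $\chi$. The fibers of the restrictions $\chi|_{G_n}$, viewed as subsets of $K$, belong to one definable family of compact open sets. Take $\kappa$ for this family from Lemma \ref{lem:period}, and put $e:=k+\kappa$. If $H$ had an element of valuation $-n$ with $n>e$, then $\chi|_{G_n}$ would be invariant under $G_{n-\kappa}\supseteq G_k$, which is impossible. So $H\subseteq G_e$.

Since $G_m$ is finite, for each $m>e$ we can choose $n=n(m)\geq m$ with $R_n\cap G_m\subseteq G_e$. Let $g,g'\in R_n$ with $g-g'\in G_m$. For $u\in G_n$ we have $g-g'+u\in G_n$, so
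\[\chi(g-g'+u)=\chi(g'+(g-g'+u))=\chi(g+u)=\chi(u).\]
Thus $g-g'\in R_n\cap G_m$. We have shown that
\begin{equation}\label{eq:sep}
g,g'\in R_{n(m)}\ \text{ and }\ g-g'\in G_m\quad\Longrightarrow\quad g-g'\in G_e.
\end{equation}

Let $\cT_m$ be the tree of balls of radius at most $-e$ that contain an element of $R_{n(m)}$. These trees are thin. They are fibers of one externally definable set, so they form a uniform sequence. By \eqref{eq:synd}, each $\delta_{\cT_m}$ is unbounded. Every ball in $\cT_m$ of radius less than $-e$ has a child in $\cT_m$. By \eqref{eq:sep}, that child is unique if the radius is at least $-m$.

Apply Lemma \ref{lem:window} to get a subsequence, a constant $C$ and balls $B_m$, and put $a_m:=h_{\cT_m}(B_m)$. For large $m$, the ball $B_m$ has a subball of radius $a_m-2$, and all $q$ children of that subball lie in $\cT_m$. This forces $a_m-2<-m$, so $a_m\to-\infty$.

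Choose $x_m\in B_m$, and let $\cT'_m$ be the image of $\cT_m$ under $z\mapsto\pi^{-a_m}(z-x_m)$. This map subtracts $a_m$ from all radii. Since $\delta_{\cT_m}(B_m)\to\infty$, any given ball lies in the image of $B_m$ for large $m$. Let $\cT$ be the limit of a subsequence of $(\cT'_m)$. It is an externally definable tree. It satisfies condition (a) of Lemma \ref{lem:net} by the definition of $a_m$, condition (b) because $-e-a_m\to\infty$, and condition (c) by Lemma \ref{lem:window}. This is a contradiction.
\end{proof}

Call a ball \emph{mixed} for $X\subseteq K$ if it meets both $X$ and $K\setminus X$. The mixed balls form a tree, which is thin exactly when the boundary of $X$ is nowhere dense.

\begin{prop}[Uniform porosity]\label{prop:porous}
Let $(X_s)_{s\in S}$ be a definable family of subsets of $K$ with nowhere dense boundaries. There is $C\geq1$ such that, for all $s$ and $n$, every ball of radius $n$ contains a ball of radius $n+C$ that is not mixed for $X_s$.
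\end{prop}

\begin{proof}
Let $\cT_s$ be the tree of mixed balls for $X_s$. We must bound $\delta_{\cT_s}$ independently of $s$. If there is no bound, then Lemma \ref{lem:window} gives parameters $s_i$, balls $B_i$ and a constant $C$. Put $a_i:=h_{\cT_{s_i}}(B_i)$. Give each ball of radius $a_i+C$ one of three colours, according to whether it is contained in $X_{s_i}$, disjoint from $X_{s_i}$, or mixed.

Let $B\subseteq B_i$ have radius $a_i-1$. By the conclusion of Lemma \ref{lem:window} for a child of $B$, some subball of $B$ of radius $a_i+C$ is not mixed. The subballs of that radius cannot all share its colour, because $B$ is mixed. So the colouring is non-constant on $B$.

Choose $x_i\in B_i$ and apply the map $z\mapsto\pi^{-a_i-C}(z-x_i)$. We obtain colourings of $G$ that belong to one definable family. A limit of a subsequence is externally definable and non-constant on every coset of $G_{C+1}$. This contradicts Lemma \ref{lem:colour}.
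\end{proof}

We can now prove the decomposition theorem, which we recall in short form.

\begin{theorem*}[Theorem \ref{thm:decomp}]
The members of a definable family of open subsets of $K^n$ can be definably partitioned into compact open sets $U_{s,\gamma}$ of measure $\nu q^{-\beta}$, with $\nu$ bounded and $U_{s,\gamma}$ depending only on $U_s$ and $\gamma$. Nowhere dense definable sets have measure zero.
\end{theorem*}

\begin{proof}
\emph{Compact open subsets of $K$.} Suppose that $n=1$ and that each $U_s$ is compact. Let $\cT_s$ be the tree of mixed balls for $U_s$. Take $C$ from Proposition \ref{prop:porous}, and then $r$ from Lemma \ref{lem:view}. The set $U_s$ is the disjoint union of its maximal balls, which are finite in number. The parent of each of them lies in $\cT_s$. If $x$ belongs to a maximal ball of radius $m$, define a word $w_{s,x}$ on $\Z$ by
\[w_{s,x}(j):=\begin{cases}\sigma^r_{\cT_s}(B_j(x))&\text{if }j<m,\\ *&\text{if }j\geq m,\end{cases}\]
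where $*$ is a new letter. This is a definable family of words in a finite alphabet. Let $\theta(s,x)$ be the code of $w_{s,x}$, and put $U_{s,\gamma}:=\{x\in U_s\mid\theta(s,x)=\gamma\}$.

The word $w_{s,x}$ depends only on $U_s$ and the maximal ball containing $x$, and it determines $m$. So a non-empty $U_{s,\gamma}$ is a union of maximal balls of one radius $m=:\beta(s,\gamma)$. Let $x\neq y$ lie in $U_{s,\gamma}$, and put $j:=\ord(x-y)$. If $j+r<m$, then $B_{j+r}(x)\in\cT_s$, and the two words differ at $j+r$ by Lemma \ref{lem:view}. Hence $j\geq m-r$. The number $\nu(s,\gamma)$ of maximal balls in $U_{s,\gamma}$ is therefore at most $q^r$. Being bounded, it is a definable function. Put $\nu=\beta=0$ on empty pieces. Properties (1)--(3) hold, and $\nu_s,\beta_s$ also depend only on $U_s$.

\smallskip
\emph{Compact open subsets of $K^n$.} We use induction on $n$. Apply the previous case to the fibers $(U_s)_x\subseteq K$, for $x\in K^{n-1}$. This gives pieces $V_{s,x,\gamma}$ and functions $\nu_1,\beta_1$. Let $\theta(s,x)$ be the code of $\gamma\mapsto(\nu_1,\beta_1)(s,x,\gamma)$, so that
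\[(\nu_1,\beta_1)(s,x,\gamma)=(\nu_0,\beta_0)(\theta(s,x),\gamma)\]
for Presburger functions $\nu_0,\beta_0$. The map $x\mapsto(U_s)_x$ is locally constant, and hence so are $x\mapsto V_{s,x,\gamma}$ and $x\mapsto\theta(s,x)$. The sets
\[W_{s,\eta}:=\{x\in K^{n-1}\mid(U_s)_x\neq\emptyset,\ \theta(s,x)=\eta\}\]
are thus compact and open. By induction they split into pieces $W_{s,\eta,\zeta}$, with associated functions $\nu_2,\beta_2$. The sets
\[U_{s,(\eta,\zeta,\gamma)}:=\{(x,t)\mid x\in W_{s,\eta,\zeta},\ t\in V_{s,x,\gamma}\}\]
are compact and open, and they partition $U_s$. By Fubini's theorem they have measure
\[\nu_0(\eta,\gamma)\,\nu_2(s,\eta,\zeta)\,q^{-\beta_0(\eta,\gamma)-\beta_2(s,\eta,\zeta)}.\]
The coefficient is zero if $W_{s,\eta}$ is empty, and otherwise it is a value of $\nu_1$ times a value of $\nu_2$. So it is bounded. Every set in the construction depends on $s$ only through $U_s$.

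\smallskip
\emph{Open subsets of $K^n$.} For $x\in U_s$, let $j\geq0$ be least with $x\in\pi^{-j}\cO^n$, and let $m\geq0$ be least with $x+\pi^m\cO^n\subseteq U_s$. The set of points with given $(j,m)$ is bounded and invariant under $\pi^m\cO^n$, so it is compact and open. Apply the previous case to this family, and add $(j,m)$ to the index.

\smallskip
\emph{Nowhere dense sets.} Let $Z\subseteq K^n$ be definable and nowhere dense. We may assume that $Z$ is closed. If $n=1$, Proposition \ref{prop:porous} gives $C$ such that every ball of radius $j$ contains a ball of radius $j+C$ disjoint from $Z$. Iterating, we get $\mu(Z\cap B)\leq(1-q^{-C})^k\mu(B)$ for every ball $B$ and every $k$. So $\mu(Z)=0$.

If $n>1$, then for each ball $B$ the set $\{x\in K^{n-1}\mid B\subseteq Z_x\}$ is definable, closed and has empty interior. By induction it has measure zero. For $x$ outside these countably many sets, $Z_x$ is nowhere dense and so has measure zero. Fubini's theorem gives $\mu(Z)=0$.
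\end{proof}

\section{Integration and rationality}\label{sec:integration}

We now drop the assumption on subfields. The first step is to treat sums over the value group.

\begin{prop}\label{prop:sum}
Suppose that $\cM$ has Presburger value group, and let $F\in\cC(S\times\Z^l)$. There are $g,h\in\cC(S)$ and $\tilde F\in\cC(S\times\Z^l)$ such that $\Int(F,S)$ is the zero set of $h$, every $\tilde F_s$ is summable with sum $g(s)$, and $\tilde F_s=F_s$ for $s\in\Int(F,S)$.
\end{prop}

\begin{proof}
When $S$ is a Presburger set and $F$ is built from Presburger functions, this is \cite[Theorems 2.1.3, 2.1.5 and 2.1.6]{CGH}. In general, apply Corollary \ref{cor:code} to the tuple of definable functions from which $F$ is built. We get $F(s,w)=F_0(\theta(s),w)$, with $\theta$ definable and $F_0$ built from Presburger functions. Compose the three functions obtained for $F_0$ with $\theta$.
\end{proof}

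For the last part of Theorem \ref{thm:int} we need a standard category argument, whose real counterpart can be found in \cite{M}.

\begin{lem}\label{lem:noise}
If $\cM$ is noiseless, then every somewhere dense definable set $X\subseteq K^n$ has non-empty interior.
\end{lem}

\begin{proof}
We use induction on $n$. Let $n>1$ and let $X$ be dense in $U\times V$, where $U\subseteq K^{n-1}$ is a product of balls and $V$ is a ball. As $B$ runs through the subballs of $V$, the sets
\[\{x\in U\mid B\subseteq X_x\}\quad\text{and}\quad\{x\in U\mid B\cap X_x=\emptyset\}\]
cover $U$, because $\cM$ is noiseless. By the Baire category theorem one of them is somewhere dense, and by induction it has interior. It cannot be of the second kind, since $X$ is dense in $U\times V$. So $X$ has interior.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:int}]
Write $y=(x,z)\in K^n\times\Z^m$. By Proposition \ref{prop:sum} we may assume $n\geq1$. We have $f=\Phi\circ\alpha$, where $\alpha:S\times Y\to\Z^k$ is definable and $\Phi(\gamma)$ is a polynomial over $\Q$ in the $\gamma_i$ and $q^{\gamma_i}$. Put $A_{s,z,\gamma}:=\{x\mid\alpha(s,x,z)=\gamma\}$, and define
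\[U_{s,z,\gamma}:=\begin{cases}\inte A_{s,z,\gamma}&\text{if $\cM$ is noiseless,}\\[2pt]
\inte(\cl A_{s,z,\gamma})\setminus\bigcup_{\gamma'\lhd\gamma}\cl A_{s,z,\gamma'}&\text{otherwise.}\end{cases}\]
The union in the second line is finite, so this is a definable family of open sets. For fixed $(s,z)$ the sets are pairwise disjoint, and $A_{s,z,\gamma}$ is dense in $U_{s,z,\gamma}$.

Their union is dense in $K^n$. To see this, let $V$ be a product of balls. By the Baire category theorem there is a $\lhd$-least $\gamma$ such that $A_{s,z,\gamma}\cap V$ is somewhere dense. Then $V$ meets $U_{s,z,\gamma}$. In the noiseless case this follows from Lemma \ref{lem:noise}, and in the other case from the minimality of $\gamma$. The complement of $\bigcup_\gamma U_{s,z,\gamma}$ is thus definable and nowhere dense, so it has measure zero by Theorem \ref{thm:decomp}.

If $x\in U_{s,z,\gamma}$ and $f_s$ is continuous at $(x,z)$, then $f_s(x,z)=\Phi(\gamma)$ by density. In the noiseless case this equality holds on all of $U_{s,z,\gamma}$, which also shows that $\Reg(f,S)=S$.

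Apply Theorem \ref{thm:decomp} to split each $U_{s,z,\gamma}$ into pieces $U_{s,w}$, where $w=(z,\gamma,\eta)$, with associated functions $\nu,\beta$. The function
\[F(s,w):=\Phi(\gamma)\,\nu(s,w)\,q^{-\beta(s,w)}\]
is constructible. For $s\in\Reg(f,S)$ we have
\[\int_Y|f(s,y)|\,|dy|=\sum_w|F(s,w)|,\]
so $s\in\Int(f,S)$ if and only if $s\in\Int(F,S)$. Take $g,h,\tilde F$ from Proposition \ref{prop:sum}, and put
\[\tilde f(s,x,z):=\begin{cases}\tilde F(s,w)\,\nu(s,w)^{-1}q^{\beta(s,w)}&\text{if $x\in U_{s,w}$ with $w=(z,\gamma,\eta)$,}\\ f(s,x,z)&\text{if there is no such $w$.}\end{cases}\]
In the first case $w$ is a definable function of $(s,x,z)$, and $\nu(s,w)$ takes finitely many values, all non-zero. So $\tilde f$ is constructible. For each $s$, the second case occurs on a set of measure zero. The function $\tilde f_s$ is constant on $U_{s,w}\times\{z\}$, with integral $\tilde F(s,w)$ whenever that piece is non-empty. Hence $\tilde f_s$ is integrable for every $s$, and
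\[\int_Y\tilde f(s,y)\,|dy|=\sum_{w:\ \nu(s,w)\neq0}\tilde F(s,w).\]
By Proposition \ref{prop:sum} again, the right-hand side is constructible, and we replace $g$ by it. This proves (1).

Finally, let $s\in\Reg(f,S)\cap\Int(f,S)$. Then $\tilde F_s=F_s$, so $\tilde f_s=\Phi(\gamma)$ on $U_{s,z,\gamma}\times\{z\}$. Thus $\tilde f_s=f_s$ almost everywhere, and everywhere in the noiseless case. This proves (2) and (3).
\end{proof}

We deduce a rationality statement that also covers the counting of equivalence classes. For semi-algebraic relations, with classes that need not be open, such counting is due to Hrushovski, Martin and Rideau \cite{HMR}. The device of giving each class total mass one comes from Cluckers' appendix to that paper, which treats the subanalytic case.

\begin{cor}\label{cor:rat}
Suppose that $\cM$ has Presburger value group. Let $(c_m)_{m\in\N}$ be one of the following sequences:
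\begin{enumerate}
\item $c_m=\mu(X_m)$, for a definable family of sets $X_m\subseteq K^n$ of finite measure with nowhere dense boundaries;
\item $c_m=N_m(X)$, for an arbitrary definable set $X\subseteq\cO^n$;
\item $c_m=|U_m/E_m|$, for a definable family of equivalence relations $E_m$ on sets $U_m\subseteq K^n$, each having finitely many classes, all open in $K^n$.
\end{enumerate}
Then there are $Q\in\Q[T]$, integers $a_i$ and positive integers $b_i$ such that
\[\sum_{m\geq0}c_mT^m=\frac{Q(T)}{\prod_{i=1}^r(1-q^{a_i}T^{b_i})}.\]
\end{cor}

\begin{proof}
We first show that $m\mapsto c_m$ is constructible. In case (1) the boundaries have measure zero by Theorem \ref{thm:decomp}, so Theorem \ref{thm:int} applies to the characteristic functions. Case (2) follows by taking the compact open sets $X_m=X+\pi^m\cO^n$.

In case (3), apply Theorem \ref{thm:decomp} to the family of classes, indexed by the pairs $(m,x)$ with $x\in U_m$. Let $V_{m,x}$ be the non-empty piece of the class of $x$ with $\lhd$-least index. By property (3) of that theorem, it depends only on the class. Put $f(m,x):=\mu(V_{m,x})^{-1}$ if $x\in U_m$ and $x\in V_{m,x}$, and $f(m,x):=0$ otherwise. Then $f$ is constructible, and $f_m$ is locally constant with compact support and integral $c_m$. So Theorem \ref{thm:int} applies.

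By Theorem \ref{thm:MV}, definable functions $\N\to\Z$ are Presburger, hence eventually affine on the residue classes of some modulus. So there is $b\geq1$ such that, for each $j$ and all large $k$, the number $c_{j+bk}$ is a fixed $\Q$-linear combination of terms $k^dq^{ak}$ with $d\in\N$ and $a\in\Z$. Summing these terms gives the stated form.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:char}]
Assume (1). Then (2) follows from Theorem \ref{thm:int}. Statements (3) and (4) follow from Corollary \ref{cor:rat}, since a closed set has nowhere dense boundary.

Conversely, let $A\subseteq\N$ be definable. It suffices to show that each of (2), (3) and (4) forces $A$ to be ultimately periodic. The set $X:=\{0\}\cup\{x\mid\ord x\in A\}$ is compact and definable, and its characteristic function is continuous away from $0$. Under (2) or (3), the number
\[\mu(X)=(1-q^{-1})\sum_{a\in A}q^{-a}\]
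is rational. Every base $q$ expansion of a rational number is ultimately periodic, and hence so is $A$.

For (4), counting residue classes gives
\[N_{m+1}(X)-1=q\,(N_m(X)-1)+(q-1)\mathbf 1_A(m).\]
If $P_X$ is rational, then so is $\sum_{m\in A}T^m$. The sequence $\mathbf 1_A$ then eventually satisfies a linear recurrence. As it takes finitely many values, it is ultimately periodic.
\end{proof}

\begin{cor}\label{cor:strong}
If the theory of $\cM$ is strongly dependent, then $\cM$ has Presburger value group. In particular, $P_X(T)$ is rational for every definable $X\subseteq\cO^n$.
\end{cor}

\begin{proof}
Let $A\subseteq\Z$ be definable. The structure $(\Z,+,<,A)$ is interpretable in $\cM$, so its theory is strongly dependent, and hence strong. Dolich and Goodrick \cite[Corollary 2.20]{DG} proved that no proper expansion of $(\Z,+,<)$ is strong. So $A$ is Presburger, and Theorem \ref{thm:char} applies.
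\end{proof}

Adding the value group as a sort preserves strong dependence, so this answers \cite[Question 4.29]{O} affirmatively.

\begin{remark}
Theorem \ref{thm:int} says nothing about measurable integrands that are discontinuous on a set of positive measure. By part (3), such integrands occur only if $\cM$ is not noiseless. We also make no claim about integrands involving additive characters, so the normal form conjecture of \cite{CCL} is not addressed here.
\end{remark}

\appendix
\section{Definable families of Presburger sets}

In this appendix, $\cM$ is any structure with a sort $(\Z,+,<)$ in which every definable subset of $\Z$ is Presburger. The parameter set $S$ may lie in any sorts. We rely on two known theorems.

\begin{theorem}[Michaux--Villemaire \cite{MV}]\label{thm:MV}
If every subset of $\Z$ definable in an expansion of $(\Z,+,<)$ is Presburger, then so is every definable subset of $\Z^k$.
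\end{theorem}

\begin{theorem}[Cluckers {\cite[Theorem 5]{C03}}]\label{thm:Cl}
Let $\Gamma$ be an expansion of a model of Presburger arithmetic. Suppose that in every model of the theory of $\Gamma$, each definable set in one variable is defined by a Presburger formula with parameters. Then the same holds for each definable subset of $\Gamma^k$.
\end{theorem}

Theorem \ref{thm:MV} controls families whose parameters lie in $\Z$. To reach other families, we show that a family of unbounded complexity contains a definable sequence of finite words of unbounded complexity. The idea of detecting complexity by a first-order condition goes back to Muchnik \cite{Mu} and to \cite{MV}.

We use two elementary facts about Presburger sets. The first follows from quantifier elimination, and the second from semilinearity \cite{GS}.
\begin{enumerate}[label=(P\arabic*)]
\item If $P\subseteq\Z\times\Z$ is Presburger, there are $D',N'\geq1$ such that, for each $a$, one can cut $\Z$ into at most $N'$ intervals on each of which $\mathbf 1_{P_a}$ has period $D'$.
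\item Every infinite Presburger subset of $\N^k$ contains a set $\{b+nv\mid n\in\N\}$ with $v\in\N^k\setminus\{0\}$.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:unif}]
Let $W$ be the set of non-empty finite words $w=w(0)\cdots w(\ell-1)$ that occur as blocks of consecutive values of some $\mathbf 1_{A_s}$. A word in $W$ is specified by $s$, a starting position and its length $|w|=\ell$. So we can quantify over $W$ and refer to the letters of its members. In particular, from a definable set of words we can definably select the lexicographically least word of each length that occurs.

Call $u\in W$ \emph{repeatable} if every non-empty prefix of $u^\omega=uuu\cdots$ lies in $W$. Equivalently, for each $\ell\geq|u|$, the set $W$ contains a word of length $\ell$ with prefix $u$ and period $|u|$. This condition is definable, and so is the relation $u^\omega(i)=1$ for repeatable $u$.

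\begin{claim}\label{claim:period}
There is $D\geq1$ such that $u^\omega$ has period $D$ for every repeatable $u$.
\end{claim}

Let $I$ be the definable set of those $d$ for which some repeatable $u$ of length $d$ has $u^\omega$ of least period $d$. For $d\in I$, let $u_d$ be the lexicographically least such word. The set $\{(d,i)\in I\times\N\mid u_d^\omega(i)=1\}$ is definable, hence Presburger by Theorem \ref{thm:MV}. By (P1), the words $u_d^\omega$ have a common eventual period $D$. They are purely periodic, so every $d\in I$ divides $D$. For any repeatable $u$, the least period of $u^\omega$ lies in $I$. This proves the claim.

\medskip
For $w\in W$, put
\[\Delta(w):=\{i\mid D\leq i<|w|,\ w(i)\neq w(i-D)\}.\]
It suffices to show that $|\Delta(w)|$ is bounded on $W$. Say that $w'\in W$ is a \emph{contraction} of $w$ if $|w'|<|w|$ and there is $M\in\N$ such that:
\begin{itemize}
\item no two elements of $\Delta(w)$ have distance in the interval $(M,2M]$;
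\item for each $i\in\Delta(w)$ there is $t$ with $|t|\leq M$ such that $i'+t\in\Delta(w')$ for all $i'\in\Delta(w)$ with $|i'-i|\leq M$.
\end{itemize}
This relation is definable. By the first condition, $\Delta(w)$ splits into clusters of diameter at most $M$, at mutual distances greater than $2M$. By the second, $\Delta(w')$ contains a translate of each cluster, and these translates are disjoint. Hence $|\Delta(w')|\geq|\Delta(w)|$. Call $w$ \emph{rigid} if it has no contraction.

\begin{claim}\label{claim:rigid}
For each $k$, only finitely many rigid words $w$ satisfy $|\Delta(w)|=k$.
\end{claim}

To such a word, associate the strictly increasing tuple in $\N^{k+1}$ that lists the elements of $\Delta(w)$ and then $|w|$. These tuples form a definable, hence Presburger, set. If the claim fails, this set is infinite, and by (P2) it contains all $b+nv$ for some $b$ and some $v\neq0$. All these tuples are increasing, so $v_1\leq\dots\leq v_{k+1}$ and $v_{k+1}>0$.

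Put $M:=\max(b_{k+1},v_{k+1})$ and take $n>2M$. Let $w$ and $w'$ be rigid words with tuples $b+nv$ and $b+(n-1)v$. The $i$-th and $j$-th entries of $b+nv$ have distance at most $M$ if $v_i=v_j$, and at least $n$ otherwise. So $w'$ is a contraction of $w$, with $t=-v_i$ at the $i$-th element of $\Delta(w)$. This contradiction proves the claim.

\medskip
Suppose now that $|\Delta(w)|$ is unbounded on $W$. For each $k$, a shortest word with $|\Delta(w)|\geq k$ is rigid. So the definable set $L$ of lengths of rigid words is infinite. For $\ell\in L$, let $w_\ell$ be the lexicographically least rigid word of length $\ell$. By Claim \ref{claim:rigid}, $|\Delta(w_\ell)|\to\infty$.

On the other hand, the set $\{(\ell,i)\mid\ell\in L,\ 0\leq i<\ell,\ w_\ell(i)=1\}$ is definable, hence Presburger. By (P1) there are $D',N'$ such that each $w_\ell$ is a concatenation of at most $N'$ words of period $D'$, all of which lie in $W$. There are only finitely many words of length $D'$. So there is $\ell_0\geq D'$ such that every word in $W$ of period $D'$ and length at least $\ell_0$ begins with a repeatable word of length $D'$. By Claim \ref{claim:period}, such a word has period $D$. Each of the factors of $w_\ell$ therefore contains at most $\max(D,\ell_0)$ positions of $\Delta(w_\ell)$. Thus $|\Delta(w_\ell)|\leq N'\max(D,\ell_0)$, a contradiction.
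\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:code}]
By Proposition \ref{prop:unif}, for each definable family of subsets of $\Z$ there are $D,N$ such that every member is a union of at most $D(N+1)$ sets, each the intersection of a possibly unbounded interval with a residue class modulo $D$. This is a first-order statement.

Let $\cM^*$ be an elementary extension of $\cM$. Let $\Gamma$ be its $\Z$-sort, equipped with all relations definable in $\cM^*$ with parameters. Every definable family of subsets of $\Gamma$ is part of the extension of a family definable in $\cM$, so it satisfies a statement of the above form. That statement belongs to the theory of $\Gamma$, and hence Theorem \ref{thm:Cl} applies. In particular, for every $s\in S(\cM^*)$, the graph of $\varphi_s$ is defined by a Presburger formula with parameters in $\Gamma$.

By compactness, finitely many Presburger formulas suffice for all $s$. Using one more parameter, we merge them into a single formula with parameters $\eta\in\Z^l$. Let $\varphi_0(\eta,\cdot)$ be the function it defines, or the zero function if it does not define a total function. Let $\theta(s)$ be the $\lhd$-least $\eta$ with $\varphi_0(\eta,\cdot)=\varphi_s$. Then $\theta$ is definable, and $\theta(s)$ and $\varphi_s$ determine each other.
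\end{proof}

\end{document}
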